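# A short proof of the distributional Itô formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amaba and Ryu proved an Itô formula for $\Lambda(X_t)$, where $\Lambda$ is a distribution and $X$ is a diffusion that is elliptic at its starting point. Paired with an exponential martingale, their formula becomes the Fokker–Planck equation of the diffusion with a shifted drift. One density estimate justifies this pairing, handles time zero, and covers tempered and exponential-type distributions together. We also show that one hypothesis of the theorem is redundant.

## 1. The theorem

Let $w$ be the $d$-dimensional Wiener process on $[0,T]$, with filtration $(\mathcal F_t)$, and let
$$dX_t=\sigma(X_t)\,dw(t)+b(X_t)\,dt,\qquad X_0=x\in\mathbb R^d .$$
Write $L$ for the generator, $A_i=\sum_j\sigma_i^j\partial_j$ and $A=(A_1,\dots,A_d)$. The hypotheses of [AR] are:

- **(H1)** $\sigma$ and $b$ are smooth, with bounded derivatives of all orders $\ge1$.
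- **(H2)** $\sigma\sigma^*$ is positive definite at the starting point $x$.
- **(H3)** $\sigma\sigma^*$ is uniformly positive definite.
- **(H4)** $\sigma$ and $b$ are bounded.

We assume (H1) and (H2) throughout.

**Test functions.** Let $\mathscr T$ be the Fréchet space of smooth $\phi$ with $\|\omega^m\phi\|_{C^n}<\infty$ for all $m,n\ge0$, for either of two weights.

- If $\omega(y)=\sqrt{1+|y|^2}$, then $\mathscr T'=\mathscr S'$ is the space of tempered distributions.
- If $\omega(y)=\exp\sqrt{1+|y|^2}$, then $\mathscr T'$ is the space of distributions of exponential type. *In this case we also assume* (H4).

The operators $L$, $A_i$ and their formal adjoints act continuously on $\mathscr T$, hence also on $\mathscr T'$.

**Wiener functionals.** Let $N$ be the number operator and $D$ the Malliavin derivative. For $1<p<\infty$, the space $\mathbb D_p^s$ has norm $\|F\|_{p,s}=\|(1+N)^{s/2}F\|_p$. The intersection and union of these spaces are $\mathbb D^\infty$ and $\mathbb D^{-\infty}$, and their pairing is written $E[\Phi J]$. The pull-back $\Lambda(X_t)\in\mathbb D^{-\infty}$ is constructed in Section 2.

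Time integrals are Bochner integrals. As in [AR], the stochastic integral of $U\in L^2([a,T];\mathbb D_2^{-k})^d$ is defined by
$$E\Big[J\int_a^TU_t\cdot dw(t)\Big]=\int_a^TE[U_t\cdot D_tJ]\,dt,\qquad J\in\mathbb D^\infty. \tag{1}$$
It lies in $\mathbb D_2^{-k-1}$, since the chaos expansion $J=\sum J_n$ gives
$$\int_0^T\|D_tJ\|_{2,k}^2\,dt=\sum_n n^{k+1}\|J_n\|_2^2\le\|J\|_{2,k+1}^2 .$$

**Theorem 1.** *Let $\Lambda\in\mathscr T'$.*

**(a)** *For $0<a\le T$, the following holds in $\mathbb D^{-\infty}$:*
$$\Lambda(X_T)-\Lambda(X_a)=\int_a^T(A\Lambda)(X_t)\cdot dw(t)+\int_a^T(L\Lambda)(X_t)\,dt. \tag{2}$$

**(b)** *Suppose that near $x$ the distribution $\Lambda$ is a measurable function $f$, continuous at $x$. Suppose also that, for some $k$,*
$$\int_0^T\|(A\Lambda)(X_t)\|_{2,-k}^2\,dt<\infty, \tag{3}$$
$$\int_0^T\|(L\Lambda)(X_t)\|_{2,-k}\,dt<\infty. \tag{4}$$
*Then (2) holds for $a=0$, with $\Lambda(X_0)$ read as $f(x)$.*

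**(c)** *If $x\notin\operatorname{supp}\Lambda$, the hypotheses of (b) hold with $f=0$.*

This contains every form of the Itô formula in [AR], whose arXiv numbering we use. Part (b) contains the main statement, Theorem 1.4, and its extension, Theorem 4.8. Part (a) is Theorem 4.7, and (c) gives Corollary 4.9.

### Previous work

Kubo [K] proved a distributional Itô formula for Brownian motion away from time zero. Üstünel [Ü] treated tempered distributions of nondegenerate Itô processes. Bender [B] treated fractional Brownian motion, and Lebovits [L] more general Gaussian processes.

For diffusions, with time zero and exponential growth included, the only proof I know is that of [AR]. It has three parts.

1. Watanabe's pull-back is extended to exponential type through Hasumi's structure theorem (Theorem 2.4 to Corollary 2.7).
2. The distribution is approximated by test functions, and each term of the classical formula is shown to converge in a negative Sobolev norm (Theorem 4.7).
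3. Time zero is reached by two separate arguments. For functions, the proof uses Gaussian off-diagonal bounds (Lemma 3.8) and uniform integrability. For distributions vanishing near $x$, it also uses a scaling identity derived from the Veretennikov–Krylov formula (Proposition 3.5 and Lemma 3.9).

### What is new

The proof in Sections 2 and 3 replaces all three parts by one estimate and the Fokker–Planck equation. It uses no result of [AR], no structure theorem, no approximation of $\Lambda$ and no Gaussian tail bound.

Its ingredients are classical. The Fourier argument for densities is Malliavin's, and the dual description of the pull-back belongs to Watanabe's theory. Testing against exponentials is the $S$-transform method used in the Gaussian setting in [K, B, L].

There are two further gains.

- The proof of [AR, Theorem 4.8] uses $f(X_a)\to f(x)$ in $L^2$, which its hypotheses do not guarantee. For example, take $d=1$, $X=w$ and $f(y)=|y-1|^{-1/2}$, so that $f(X_a)\notin L^2$. The proof below covers such $f$.
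- Hypothesis (3) follows from (4), as Section 4 shows.

Section 5 gives brief proofs of the other results in the introduction of [AR]. Sections 4 and 5 are not needed for Theorem 1.

## 2. One estimate

We use three textbook facts [N, §§1.5, 2.1–2.3].

**(T1) Product and chain rules.** Let $k\ge0$ be an integer. If $1/p=1/r+1/q<1$, then $\|GJ\|_{p,k}\le C\|G\|_{r,k}\|J\|_{q,k}$. If $g$ is smooth and $r<p$, then
$$\|g(F)\|_{r,k}\le C\sum_{|\alpha|\le k}\|\partial^\alpha g(F)\|_p,$$
uniformly for $F$ in a bounded subset of $\mathbb D^\infty(\mathbb R^d)$.

**(T2) Integration by parts.** Let $F$ range over a bounded subset of $\mathbb D^\infty(\mathbb R^d)$ on which the inverse Malliavin matrix is bounded in every $L^p$. Then, for $\phi\in C_b^\infty$ and $1/p+1/q<1$,
$$|E[\partial^\alpha\phi(F)J]|\le C\|\phi(F)\|_p\|J\|_{q,|\alpha|}.$$

**(T3) Moments under (H1).** We have $X_t\in\mathbb D^\infty(\mathbb R^d)$. The kernel $D_{u_1}\cdots D_{u_j}X_t$ vanishes outside $[0,t]^j$ and is bounded in every $L^p$, uniformly in all the times. If $Y_t=\partial X_t/\partial x$, then $D_uX_t=Y_tY_u^{-1}\sigma(X_u)$ for $u\le t$, and
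$$\Big\|\sup_{u\le t}\big(|X_u-x|+|Y_u^{-1}-I|\big)\Big\|_p\le C\sqrt t .$$

We also have $\sup_{t\le T}E[\omega(X_t)^m]<\infty$ for every $m$. For the polynomial weight this follows from (T3). For the exponential weight, (H4) and the exponential martingale give $Ee^{\lambda X_t^i}\le e^{C(1+\lambda^2)}$ for all real $\lambda$.

Put $F_t=(X_t-x)/\sqrt t$. It is well known that (T2) applies to the family $(F_t)_{0<t\le T}$ [W1, Theorem 3.4]. Here is the verification.

By (T3), the family is bounded in $\mathbb D^\infty$. Put $Z_u=Y_u^{-1}\sigma(X_u)$, let $2c>0$ be the least singular value of $Z_0=\sigma(x)$, and let
$$\tau=T\wedge\inf\{u:|Z_u-Z_0|\ge c\}.$$
By (T3) and Markov's inequality, $P(\tau<\varepsilon)=O(\varepsilon^p)$ for every $p$. So $1/\tau$ has all moments. The Malliavin matrix of $F_t$ is
$$\frac1t\,Y_t\Big(\int_0^tZ_uZ_u^*\,du\Big)Y_t^*\ \ge\ \frac{c^2\tau}{T}\,Y_tY_t^*,$$
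so its inverse is bounded in every $L^p$, uniformly in $t$.

Call a smooth function *moderate* if it and each of its derivatives is $O(\omega^m)$ for some $m$.

**Lemma 2.** *For $J\in\mathbb D^\infty$ and $0<t\le T$, the signed measure $B\mapsto E[1_B(X_t)J]$ has a density $\rho_t^J\in\mathscr T$. The map $t\mapsto\rho_t^J$ is continuous from $(0,T]$ to $\mathscr T$. For moderate $g$, $n\ge0$ and $q>1$,*
$$\|g\rho_t^J\|_{C^n}\le C\,t^{M-(n+d)/2}\,\|J\|_{q,n+d+1}, \tag{5}$$
*with $C$ independent of $t$ and $J$. Here $M=0$ in general, and $M\ge0$ is arbitrary if $g$ vanishes near $x$.*

*Proof.* Apply (T2) to $F_t$ and $\phi(y)=e^{i\sqrt t\,\xi\cdot y}$. For every $k$ this gives
$$|E[e^{i\xi\cdot X_t}J]|\le C(1+\sqrt t\,|\xi|)^{-k}\|J\|_{q,k}.$$
Take $k=n+d+1$. Fourier inversion gives a smooth density and proves (5) for $g=1$.

For general $g$, use the identity
$$g\,\rho_t^J=\rho_t^{\,g(X_t)J}.$$
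By (T1) and the case $g=1$ with a smaller exponent $q$, it suffices to show that $\|\partial^\alpha g(X_t)\|_p\le Ct^M$ for all $\alpha$ and $p$. In both cases of the lemma,
$$|\partial^\alpha g(y)|\le C|y-x|^{2M}\omega(y)^m$$
for some $m$. The required bound therefore follows from the moment bounds above.

Taking $g=\omega^m$ in (5) shows that $\{\rho_t^J:a\le t\le T\}$ is bounded in $\mathscr T$ for each $a>0$. By Arzelà–Ascoli, bounded subsets of $\mathscr T$ are relatively compact. For $\phi\in C_c^\infty$, the function $t\mapsto\int\phi\rho_t^J=E[\phi(X_t)J]$ is continuous. So $\rho_t^J$ is the only limit point of $\rho_u^J$ as $u\to t$, which proves continuity. ∎

**The pull-back.** For $\Lambda\in\mathscr T'$ and $t>0$, define $\Lambda(X_t)$ by
$$E[\Lambda(X_t)J]=\langle\Lambda,\rho_t^J\rangle. \tag{6}$$
For a function that is $O(\omega^m)$, this is ordinary composition. Moreover, (6) is weakly continuous in $\Lambda$. The pull-backs of Watanabe and of [AR] are limits of $g_j(X_t)$ for moderate functions $g_j$ converging weakly to $\Lambda$ in $\mathscr T'$. They therefore coincide with (6).

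Choose $m$ with $|\langle\Lambda,\phi\rangle|\le C\|\omega^m\phi\|_{C^m}$. Then (5) gives, for every $p\in(1,\infty)$,
$$\|\Lambda(X_t)\|_{p,-(m+d+1)}\le C\,t^{M-(m+d)/2}. \tag{7}$$
Again $M=0$ in general, and $M$ is arbitrary if $\Lambda$ vanishes near $x$. For the latter case, write $\Lambda=(1-\chi)\Lambda$ with $\chi\in C_c^\infty$ equal to $1$ near $x$, and take $g=(1-\chi)\omega^m$.

The pairings (6) are continuous in $t$. By Pettis' theorem, $t\mapsto\Lambda(X_t)$ is strongly measurable in any $\mathbb D_p^s$ in which it takes its values. Together with (7), this shows that all terms of (2) are defined for $a>0$ and lie in a common space $\mathbb D_2^{-k}$.

## 3. Proof of Theorem 1

It suffices to pair (2) with the exponentials
$$J=\exp\Big(\int_0^Th\cdot dw-\frac12\int_0^T|h|^2dt\Big),\qquad h\in C([0,T];\mathbb R^d).$$
Indeed, suppose $\Phi\in\mathbb D_2^{-k}$ annihilates them all. Replacing $h$ by $\lambda h$ and expanding in $\lambda$ shows that its $n$-th chaos kernel is orthogonal to every $h^{\otimes n}$. Hence $\Phi=0$.

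Fix such a $J$ and write $\rho_t=\rho_t^J$.

**(a)** By Girsanov's theorem, under the probability $J\,dP$ the process $X$ has generator $L_t=L+h(t)\cdot A$. Its density at time $t$ is $\rho_t$. Thus $\rho$ satisfies the Fokker–Planck equation
$$\rho_T-\rho_a=\int_a^TL_t^*\rho_t\,dt \tag{8}$$
when tested against $C_c^\infty$. By Lemma 2 the integrand is continuous in $\mathscr T$. So the integral exists as a Riemann integral in $\mathscr T$, and (8) is an identity in $\mathscr T$. Apply $\Lambda$ to it:
$$\langle\Lambda,\rho_T\rangle-\langle\Lambda,\rho_a\rangle=\int_a^Th(t)\cdot\langle A\Lambda,\rho_t\rangle\,dt+\int_a^T\langle L\Lambda,\rho_t\rangle\,dt. \tag{9}$$
Since $D_tJ=h(t)J$, definitions (1) and (6) show that (9) is exactly (2) paired with $J$.

**(b)** Let $a\downarrow0$ in (9). By (3) and (4), both integrands are integrable on $(0,T]$. Choose $\chi\in C_c^\infty$ equal to $1$ near $x$ and supported in a neighbourhood where $\Lambda=f$ and $f$ is bounded. Then
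$$\langle\Lambda,\rho_a\rangle=E[(\chi f)(X_a)J]+\langle(1-\chi)\Lambda,\rho_a\rangle .$$
The first term tends to $f(x)E[J]$ by dominated convergence. The second tends to $0$ by (7).

**(c)** The distributions $A_i\Lambda$ and $L\Lambda$ also vanish near $x$, so (7) gives (3) and (4). ∎

## 4. Hypothesis (3) is redundant

The following lemma is a version of results of Uemura [U] and of [AR, Theorem 4.2].

**Lemma 3.** *Let $p\ge2$, $s\in\mathbb R$ and $a>0$. Suppose that $U_t=(A\Lambda)(X_t)$ is bounded in $\mathbb D_p^s$ on $[a,T]$. Then $V_t=(2+N)^{s/2}U_t$ is adapted and bounded in $L^p$, and*
$$(1+N)^{s/2}\int_a^TU_t\cdot dw(t)=\int_a^TV_t\cdot dw(t), \tag{10}$$
*where the right side is an ordinary Itô integral. In particular, $\int_a^TU_t\cdot dw(t)\in\mathbb D_p^s$.*

*Proof.* By Meyer's multiplier theorem [N, §1.4], the operator $((2+N)/(1+N))^{s/2}$ is bounded on $L^p$. So $V$ is bounded in $L^p$.

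Replacing $J$ by $E[J|\mathcal F_t]$ does not change $\rho_t^J$, and conditioning preserves each chaos. Hence the chaos components of any pull-back by $X_t$ are $\mathcal F_t$-measurable. Thus $V$ is adapted. It is measurable in $t$, so it has a progressively measurable version.

For $J$ in a single chaos, $D_t(1+N)^{s/2}J=(2+N)^{s/2}D_tJ$. The Itô integral also satisfies (1). So both sides of (10), paired with $J$, equal $\int_a^TE[V_t\cdot D_tJ]\,dt$. The last assertion follows from the Burkholder–Davis–Gundy inequality. ∎

**Proposition 4.** *For every $\Lambda\in\mathscr T'$, condition (4) implies (3), possibly with a larger $k$.*

*Proof.* Using (7), increase $k$ so that $\Lambda(X_t)$ and $(A\Lambda)(X_t)$ are locally bounded in $\mathbb D_2^{-k}$ on $(0,T]$. Apply Lemma 3 with $p=2$ and $s=-k$.

The variable $(1+N)^{-k/2}\Lambda(X_a)$ is $\mathcal F_a$-measurable. By (10), $\Lambda(X_a)$ is therefore orthogonal in $\mathbb D_2^{-k}$ to the stochastic integral in (2). The Itô isometry and $2+N\le2(1+N)$ now give
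$$2^{-k}\int_a^T\|(A\Lambda)(X_t)\|_{2,-k}^2\,dt\le\Big\|\Lambda(X_T)-\int_a^T(L\Lambda)(X_t)\,dt\Big\|_{2,-k}^2 .$$
By (4), the right side stays bounded as $a\downarrow0$. ∎

## 5. The other results in the introduction of [AR]

### Positive distributions

**Proposition 5** (contains [AR, Theorem 1.5]). *Let $d=1$ and let $\Lambda\in\mathscr T'$ be positive. Then $\|\Lambda(X_t)\|_{p,-2}\le Ct^{-1/2}$ for every $p\in(1,\infty)$. In particular, this norm is integrable on $(0,T]$.*

*Proof.* A positive distribution is a measure $\mu$. Take $m$ as in (7) and a nonnegative $\chi\in C_c^\infty$ with $\chi(0)=1$. Testing $\Lambda$ on $\omega^{-m}\chi(\cdot/R)$ and letting $R\to\infty$ gives $\int\omega^{-m}d\mu<\infty$. By (5) with $n=0$ and $g=\omega^m$,
$$|E[\Lambda(X_t)J]|\le\int|\rho_t^J|\,d\mu\le Ct^{-1/2}\|J\|_{q,2}$$
for every $q>1$. ∎

### Time integration gains one derivative

**Proposition 6** ([AR, Corollary 1.6]). *Assume (H3) and (H4). Let $\Lambda\in H_p^s=(1-\Delta)^{-s/2}L^p(\mathbb R^d)$, and let $1<r<p<\infty$ and $0<a\le T$. Then $\Lambda(X_t)$ is bounded in $\mathbb D_r^s$ on $[a,T]$. If $r\ge2$, then $\int_a^T\Lambda(X_t)\,dt\in\mathbb D_r^{s+1}$.*

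We follow Watanabe's interpolation argument [W2] and the strategy of [AR], with a parametrix in place of the resolvent. Two standard facts are needed.

- The scales $H_p^s$ and $\mathbb D_r^s$ are complex interpolation scales in $s$. This follows from the boundedness of the imaginary powers of $1-\Delta$ and $1+N$; see [C] and [T, §1.15.3].
- An operator with symbol in $S^m_{1,0}$ maps $H_p^s$ to $H_p^{s-m}$. Under composition, symbols multiply up to an error of one order lower [S, Chapter VI].

*Proof.* By Lemma 2, the density of $X_t$ is bounded uniformly on $[a,T]$. Hence $\|\psi(X_t)\|_p\le C\|\psi\|_{L^p}$. We claim that
$$\|\phi(X_t)\|_{r,s}\le C\|\phi\|_{H_p^s},\qquad\phi\in\mathscr S,\quad a\le t\le T.$$
For $s=2j$ with $j\in\mathbb N$, this follows from (T1). For $s=-2j$, write $\phi=(1-\Delta)^j\psi$ and apply (T2) to $X_t$, with $q$ conjugate to $r$. Interpolation gives every $s$. Density and (6) extend the bound to $H_p^s$, which proves the first assertion.

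Let $Q$ have symbol $-(1+\frac12|\sigma(y)^*\xi|^2)^{-1}$. By (H1), (H3) and (H4), $Q$ has order $-2$ and $I-LQ$ has order $-1$. Thus $\Lambda=Lf+g$, with $f=Q\Lambda\in H_p^{s+2}$ and $g,A_if\in H_p^{s+1}$. Theorem 1(a) gives
$$\int_a^T\Lambda(X_t)\,dt=f(X_T)-f(X_a)-\int_a^T(Af)(X_t)\cdot dw(t)+\int_a^Tg(X_t)\,dt .$$
Every term on the right lies in $\mathbb D_r^{s+1}$, by the first assertion and Lemma 3. ∎

### The two chaos estimates

**Proposition 7** ([AR, Theorems 1.1 and 1.2]). *Let $d=1$.*

**(i)** *Let $\Lambda\in\mathscr S'$ and $\Lambda(w(T))\in\mathbb D_2^s$. Then $\sqrt{T/t}\,\Lambda(\sqrt{T/t}\,w(t))$ is Bochner integrable on $(0,T]$ in $\mathbb D_2^s$, and its integral lies in $\mathbb D_2^{s+1}$.*

**(ii)** *Assume (H3) and $b=\sigma\sigma'/2$. If $0<\beta<1$ and $s+\beta<1/2$, then for all $y,z\in\mathbb R$,*
$$\Big\|\int_0^1\big(\sigma(y)\delta_y(X_t)-\sigma(z)\delta_z(X_t)\big)\,dt\Big\|_{2,s}\le C|y-z|^\beta .$$

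Corollary 1.3 of [AR] follows from (ii) by taking expectations. The proof merges the two chaos computations of [AR], which go back to Nualart and Vives [NV].

*Proof.* Let $\gamma$ be the standard Gaussian density. Define the normalized Hermite polynomials by $H_n\gamma=(-1)^n\gamma^{(n)}/\sqrt{n!}$, and put $G_t=w(t)/\sqrt t$. For $\Psi\in\mathscr S'$ we have the chaos expansion
$$\Psi(G_t)=\sum_n\langle\Psi,H_n\gamma\rangle H_n(G_t).$$
For test functions this is the Hermite expansion, and it extends by weak continuity. Also, $E[H_n(G_u)H_n(G_t)]=(u/t)^{n/2}$ for $u\le t$.

Let $\Phi_t=\sum c_n(t)H_n(G_t)$ have continuous coefficients. Suppose that $|c_n(t)|\le\kappa_nt^{-\theta}$ with $\theta<1$, and that $K^2=\sum(1+n)^\nu\kappa_n^2<\infty$. Then $\|\Phi_t\|_{2,\nu}\le Kt^{-\theta}$ is integrable. Since
$$2\int_0^T\!\!\int_0^t(ut)^{-\theta}(u/t)^{n/2}\,du\,dt=\frac{T^{2-2\theta}}{(1-\theta)(n/2+1-\theta)}\le\frac C{1+n},$$
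summing over the chaoses gives
$$\Big\|\int_0^T\Phi_t\,dt\Big\|_{2,\nu+1}\le CK. \tag{11}$$

Part (i) is the case $\theta=1/2$, $\nu=s$ and $K=\sqrt T\,\|\Lambda(w(T))\|_{2,s}$.

For (ii), take $T=1$. The function $\ell(y)=\int_x^ydv/\sigma(v)$ is Lipschitz and strictly monotone, and $\ell(X_t)=w(t)$ by the classical Itô formula. Changing variables in (6) gives
$$\sigma(y)\delta_y(X_t)=\pm\,t^{-1/2}\sum_n(H_n\gamma)\big(\ell(y)/\sqrt t\big)\,H_n(G_t),$$
where $\pm$ is the constant sign of $\sigma$. Fourier inversion and Stirling's formula give
$$\|H_n\gamma\|_\infty\le\frac1{2\pi\sqrt{n!}}\int|\xi|^ne^{-\xi^2/2}\,d\xi\le C(1+n)^{-1/4}.$$
Since $(H_n\gamma)'=-\sqrt{n+1}\,H_{n+1}\gamma$, the $\beta$-Hölder constant of $H_n\gamma$ is at most $C(1+n)^{\beta/2-1/4}$. Apply (11) with
$$\nu=s-1,\qquad\theta=\frac{1+\beta}2,\qquad\kappa_n=C|y-z|^\beta(1+n)^{\beta/2-1/4}.$$
Then $K^2=C|y-z|^{2\beta}\sum(1+n)^{s+\beta-3/2}$, and the series converges because $s+\beta<1/2$. ∎
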